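# An elementary proof that least energy solutions are radial and monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byeon, Jeanjean and Mariş proved that least energy solutions of autonomous $p$-Laplace systems in $\mathbb R^N$ are radial, and that scalar ones have constant sign and are radially monotone. Their proof rests on Mariş's symmetry theorem and on the Brothers–Ziemer analysis of Schwarz rearrangement. We give a short, self-contained proof that uses neither. It treats $p<N$ and $p=N$ together and removes three hypotheses.

## 1. The theorem

Let $1<p\le N$, so that $N\ge2$. Let $G\in C(\mathbb R^m)\cap C^1(\mathbb R^m\setminus\{0\})$, with $g=\nabla G$ away from the origin and $g(0)=0$. For $u:\mathbb R^N\to\mathbb R^m$ consider
$$-\operatorname{div}\big(|\nabla u_i|^{p-2}\nabla u_i\big)=\alpha\, g_i(u)\quad\text{in }\mathcal D'(\mathbb R^N),\qquad i=1,\dots,m. \tag{$E_\alpha$}$$
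Put
$$j(v)=\frac1p\sum_i|\nabla v_i|^p,\qquad J(v)=\int j(v),\qquad V(v)=\int G(v),\qquad S=J-V .$$
For a closed half-space $H$, the *fold* $v_H$ is the function that equals $v$ on $H$ and is symmetric in $\partial H$.

As in [BJM], a nonempty class $\mathcal X\subset L^1_{\rm loc}(\mathbb R^N,\mathbb R^m)$ is *admissible* if every $v\in\mathcal X$ satisfies:

- (i) $\{|v|>t\}$ has finite measure for all $t>0$;
- (ii) $g(v)\in L^1_{\rm loc}$;
- (iii) $j(v),\,G(v)\in L^1$;
- (iv) the dilates $v_\sigma=v(\cdot/\sigma)$, $\sigma>0$, belong to $\mathcal X$;
- (v) all folds $v_H$ belong to $\mathcal X$.

Conditions (i) and (iii) force $G(0)=0$. For $m=1$ we also consider the condition

- (vi) $\min(v,t),\ \max(v,s)\in\mathcal X$ whenever $v\in\mathcal X$ and $s\le0\le t$.

A *solution* is an element of $\mathcal X$ satisfying $(E_1)$. A *least energy solution* minimizes $S$ among nonzero solutions. The standing hypotheses of [BJM] are as follows.

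If $p<N$:

- (C1) $\inf\{J(v):v\in\mathcal X,\ V(v)=1\}$ is positive and attained.
- (C2) Every function attaining it is $C^1$ and satisfies $(E_\alpha)$ for some $\alpha\in\mathbb R$.
- (C3) If $v\in\mathcal X$ satisfies $(E_\alpha)$, then $(N-p)J(v)=\alpha NV(v)$.

If $p=N$:

- (D1) $\inf\{J(v):v\in\mathcal X\setminus\{0\},\ V(v)=0\}$ is positive and attained.
- (D2) Every function attaining it is $C^1$ and satisfies $(E_\alpha)$ for some $\alpha>0$.
- (D3) If $v\in\mathcal X$ satisfies $(E_\alpha)$ with $\alpha>0$, then $V(v)=0$.

**Theorem.** *Let $\mathcal X$ be admissible. Assume (C1)–(C3) if $p<N$, and (D1)–(D3) if $p=N$.*

*(a) Least energy solutions exist. Each has the form $u(x)=U(|x-c|)$ for some $c\in\mathbb R^N$, and $U(r)\to0$ as $r\to\infty$.*

*(b) If $m=1$ and (vi) holds, then $U$ is either nonnegative and nonincreasing, or nonpositive and nondecreasing.*

### Previous results

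Lopes [L] proved symmetry of minimizers for $p=2$ by folding and unique continuation. Mariş [M] replaced unique continuation by $C^1$ regularity of minimizers. Byeon, Jeanjean and Mariş [BJM, Propositions 3–6 and Theorem 7] then proved the theorem above under three further hypotheses:

1. When $p=N$, $G$ has a strict constant sign in a punctured neighbourhood of $0$.
2. The solution tends to $0$ at infinity. This is assumed for monotonicity, and also for symmetry when $p=N$.
3. For monotonicity, $\mathcal X$ is closed under Schwarz rearrangement.

Their proof has two substantial external inputs. Symmetry comes from [M, Theorem 2], whose proof has to be adapted when $p=N$. That theorem allows several constraints. Even for one constraint, its proof in dimension $N\ge3$ first establishes axial symmetry, through a four-case analysis of the angle between two subspaces, and it treats $N=2$ separately. Monotonicity comes from the coarea formula, the equality case of the isoperimetric inequality, and a lemma of Brothers and Ziemer [BZ].

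I know of no simpler proof in the literature. Jeanjean and Squassina [JS] invoke [BJM] and retain hypotheses 1 and 2 when $p=N$. For the related mass-constrained problem, Jeanjean and Lu [JL] again rely on [M] and [BZ].

### What is new

The proof below needs none of hypotheses 1–3. It uses only calculus, dominated convergence, and the standard formulas for gradients of folds and truncations.

- After Lemma 1 there is no distinction between $p<N$ and $p=N$.
- Bisecting hyperplanes are obtained from the connectedness of the sphere (Lemma 2), with no information on $G$ or on the decay of $u$.
- One short induction, valid in every dimension, replaces Mariş's theorem.
- One two-sided truncation gives the sign for all $p\le N$.
- A one-line energy identity replaces all rearrangement theory and geometric measure theory.

Several ingredients are borrowed. Folding across a bisecting hyperplane is from [L]. The vanishing of the normal derivative of a $C^1$ fold, and the comparison of two folds on their common hyperplane, are from [M]. Folding successively in $N$ orthogonal directions is a familiar device in isoperimetric problems; see for example [BNNT]. Minimization on the Pohozaev set appears in [JT]. The energy function in Section 5 is the classical tool for radial solutions; see [FLS, AK] for monotonicity results of this kind. No result from these papers is assumed.

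## 2. One minimization problem

Define
$$P=(N-p)J-NV,\qquad \mathcal M=\{v\in\mathcal X\setminus\{0\}:P(v)=0\},\qquad d=\inf_{\mathcal M}J .$$
From now on, a *minimizer* is an element of $\mathcal M$ with $J=d$. By the definition of $d$,
$$v\in\mathcal X,\quad 0<J(v)<d\quad\Longrightarrow\quad P(v)\ne0. \tag{1}$$
A nonzero function satisfying (i) is not constant, so it has $J>0$.

**Lemma 1.** *Least energy solutions exist and are minimizers. Every minimizer is $C^1$.*

*Proof.* We have $J(v_\sigma)=\sigma^{N-p}J(v)$ and $V(v_\sigma)=\sigma^NV(v)$. If $v$ satisfies $(E_\alpha)$, then $v_\sigma$ satisfies $(E_{\alpha/\sigma^p})$.

If $p=N$, minimizers exist and are $C^1$ by (D1) and (D2). A suitable dilate of a minimizer is a solution and is still a minimizer.

If $p<N$, then $V>0$ on $\mathcal M$. Each $v\in\mathcal X$ with $V(v)>0$ has exactly one dilate in $\mathcal M$ and exactly one in $\{V=1\}$. The dilation-invariant quotient $J/V^{(N-p)/N}$ equals $J$ on $\{V=1\}$, and equals a fixed positive multiple of $J^{p/N}$ on $\mathcal M$. So our minimizers are exactly the dilates, lying in $\mathcal M$, of the functions attaining the infimum in (C1). Hence they exist, are $C^1$, and satisfy some $(E_\alpha)$. By (C3) and $P=0$, we have $\alpha=1$.

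In both cases some minimizer is a solution. By (C3) or (D3), every nonzero solution lies in $\mathcal M$, and $S=\frac pNJ$ there. The lemma follows. ∎

In particular $d>0$. We always use the $C^1$ representative of a minimizer.

We also note that
$$\text{if a minimizer has the form } f(|x-c|),\text{ then } f(r)\to0\text{ as }r\to\infty. \tag{2}$$
Indeed, $f'\in L^p(1,\infty)$, so $f$ is uniformly continuous on $[1,\infty)$. By (i), each set $\{r\ge1:|f(r)|>t\}$ with $t>0$ has finite length. These two facts give (2).

## 3. Symmetry

Let $u$ be a minimizer. Write $J_H$ and $P_H$ for the integrals defining $J(u)$ and $P(u)$, restricted to a half-space $H$. Then
$$J(u_H)=2J_H,\qquad P(u_H)=2P_H .$$
Say that a hyperplane *bisects* $u$ if $J_H>0$ and $P_H=0$ for both of its sides $H$. In that case the two folds lie in $\mathcal M$ and their values of $J$ add up to $2d$. So **both folds across a bisecting hyperplane are minimizers**.

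**Lemma 2.** *For every unit vector $e$, some hyperplane with normal $e$ bisects $u$.*

*Proof.* Let $H(e,t)=\{x:x\cdot e\ge t\}$. By dominated convergence, $J_{H(e,t)}$ and $P_{H(e,t)}$ are continuous in $(e,t)$. As $t$ runs through $\mathbb R$, $J_{H(e,t)}$ goes monotonically from $d$ to $0$. Hence
$$I_e=\{t:\ 0<J_{H(e,t)}<d/2\}$$
is a nonempty interval. By (1), applied to the fold, $P_{H(e,t)}$ does not vanish on $I_e$. It therefore has a constant sign $s(e)$ there.

Fixing $t\in I_e$ and perturbing $e$ shows that $s$ is locally constant. The sphere is connected, so $s(-e)=s(e)$.

Choose $t_0,t_1$ with $-t_0\in I_{-e}$ and $t_1\in I_e$. Since $P(u)=0$, the number $P_{H(e,t_0)}=-P_{H(-e,-t_0)}$ has sign $-s(e)$, whereas $P_{H(e,t_1)}$ has sign $s(e)$. So $P_{H(e,t)}=0$ for some $t$ between $t_0$ and $t_1$. The inequalities $0<J_{H(e,\cdot)}<d$ hold at $t_0$ and $t_1$, hence also at $t$. Thus $\partial H(e,t)$ bisects $u$. ∎

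**Proof of (a).** We prove the following statement by downward induction on $k=N,\dots,0$.

> If a minimizer $u$ is symmetric in $k$ mutually orthogonal hyperplanes, then it is radial about a point lying on all of them.

The case $k=0$, together with Lemma 1 and (2), is (a).

*The case $k=N$.* The hyperplanes meet in a point $c$, and $u(2c-x)=u(x)$. Hence every hyperplane $\partial H$ through $c$ bisects $u$. The fold $u_H$ is then a minimizer, so it is $C^1$. Being symmetric in $\partial H$, it has zero normal derivative on $\partial H$. So does $u$, since $u=u_H$ on $H$. Thus $\partial_eu(x)=0$ whenever $e\perp x-c$, and $u$ is constant on each sphere centred at $c$.

*From $k+1$ to $k$.* By Lemma 2, choose a bisecting hyperplane $\Pi$ orthogonal to the given $k$ hyperplanes. The two folds of $u$ across $\Pi$ are minimizers, symmetric in all $k+1$ hyperplanes. By induction they have the forms $f(|x-a|)$ and $h(|x-b|)$, where $a$ and $b$ lie on all $k+1$ hyperplanes.

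Write $b=a+\ell e$, with $\ell\ge0$ and $e$ a unit vector parallel to $\Pi$. Both folds equal $u$ on the line $a+\mathbb Re\subset\Pi$, so
$$f(|t|)=h(|t-\ell|)\qquad\text{for all }t\in\mathbb R .$$
This function of $t$ is symmetric about both $0$ and $\ell$, so it is invariant under translation by $2\ell$. It is not identically zero, and it tends to $0$ at infinity by (2). Hence $\ell=0$. Therefore $a=b$, $f=h$, and $u=f(|x-a|)$ on both sides of $\Pi$. ∎

## 4. Constant sign

Let $m=1$, assume (vi), and let $u$ be a minimizer. By Section 3 and (2), $u$ is bounded. Suppose that $u_+=\max(u,0)$ and $u_-=\min(u,0)$ are both nonzero. The functionals $J$ and $P$ are additive over positive and negative parts. So $0<J(u_\pm)<d$, and (1) gives
$$P(u_+)=-P(u_-)\neq0 .$$

For $t>0$ put $\varphi(t)=P(\min(u_+,t))$. This function is continuous by dominated convergence, using (i), (iii) and the fact that $\nabla u=0$ almost everywhere on each level set. It equals $P(u_+)$ for large $t$.

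It also takes values arbitrarily close to $0$. Given $\delta,\varepsilon>0$, let $t$ be the largest number in $(0,\delta]$ with $|G(t)|\le\varepsilon$. Then $|G(t)|\le|G|$ on $[t,\delta]$, so
$$|\varphi(t)|\le N\int_{\{0<u\le\delta\}}\big(j(u)+|G(u)|\big)+N\varepsilon\,|\{u>\delta\}| .$$
The right side is as small as we like if we choose first $\delta$ and then $\varepsilon$ small.

By the intermediate value theorem, $P(\min(u_+,t))=\frac12P(u_+)$ for some $t>0$. In the same way, $P(\max(u_-,s))=\frac12P(u_-)$ for some $s<0$. The function
$$v=\max(\min(u,t),s)\in\mathcal X$$
is nonzero and has $P(v)=\frac12P(u)=0$. Since $\varphi(t)\ne P(u_+)$, the function $(u-t)_+$ is nonzero. Hence
$$0<J(v)\le d-J\big((u-t)_+\big)<d,$$
contradicting (1). So $u$ does not change sign. ∎

## 5. Monotonicity

Let $u=U(|x-c|)$ be a least energy solution as in (b). We know that $U\in C^1[0,\infty)$, $U'(0)=0$, $U(\infty)=0$, and $U$ has constant sign. Only these facts and the equation are used below. Replacing $u$ and $G$ by $-u$ and $G(-\,\cdot)$ if necessary, assume $U\ge0$.

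Suppose that $U'(r_0)>0$ for some $r_0>0$. Let $a\ge0$ be the last zero of $U'$ before $r_0$. Let $(a,b)$, with $r_0<b\le\infty$, be the maximal interval starting at $a$ on which $U>U(a)$. Then
$$U(r)\to U(a)\qquad\text{as }r\uparrow b. \tag{3}$$
For $b<\infty$ this follows from maximality. For $b=\infty$ it follows from $0\le U(a)<U(r)\to0$.

On $(a,b)$ we have $U>0$, so $g(U)$ is continuous. Put $w=|U'|^{p-2}U'$. Testing $(E_1)$ with radial functions gives $(r^{N-1}w)'=-r^{N-1}g(U)$, so $w\in C^1(a,b)$. The function
$$E=\frac{p-1}{p}\,|w|^{p/(p-1)}+G(U)$$
is therefore continuous on $[a,b)$ and $C^1$ on $(a,b)$, with
$$E'=U'\,\big(w'+g(U)\big)=-\frac{N-1}{r}\,|U'|^p .$$
This is nonpositive on $(a,b)$ and negative on $(a,r_0]$. Hence, for $r_0<r<b$,
$$G(U(r))\le E(r)\le E(r_0)<E(a)=G(U(a)).$$
Letting $r\uparrow b$ contradicts (3). So $U'\le0$. This proves (b) and completes the proof of the theorem. ∎

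**Remark.** In [BJM, Propositions 5 and 6], constant sign is stated for constrained minimizers assuming (C1) or (D1), without regularity. Section 4 gives this too. The scaling argument of Lemma 1 identifies those minimizers with dilates of ours, and boundedness was used only to get $\varphi(t)=P(u_+)$ for large $t$. Without boundedness, choose $t_n\ge n$ with $|G(t_n)|\le1+\inf_{[n,\infty)}|G|$. Then
$$|G(t_n)|\,|\{u>t_n\}|\le\int_{\{u>n\}}\big(1+|G(u)|\big)\to0 .$$
So $\varphi(t_n)\to P(u_+)$, which suffices. The negative part is handled in the same way.
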